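\documentclass[12pt]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The optimal modulus of continuity of $|Du|$]{The optimal modulus of continuity of $|Du|$ for a non-convex Hamilton-Jacobi equation with a gradient constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chang-Lara and Pimentel proved that $|Du|$ is continuous for viscosity solutions of $\min(-\Delta u-r,|Du|-1)=0$. We determine its modulus of continuity in every dimension. It is $\rho^{1/2}$ for $n=2$ and $(\log(1/\rho))^{-2/(n-3)}$ for $n\geq4$, and both are attained. For $n=3$, the modulus $\exp(-\kappa\sqrt{\log(1/\rho)})$ is valid for all solutions if and only if $\kappa<\sqrt2$. In particular, $|Du|$ need not be H\"older continuous when $n\geq 3$. Our examples also show that solutions need not be locally semi-concave.
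\end{abstract}

\subjclass[2020]{35B65; 35F21; 35R35; 49L25; 31B15.}
\keywords{Non-convex Hamilton-Jacobi equations; gradient constraints; optimal regularity; Lebesgue spine.}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns viscosity solutions of
\begin{equation}\label{main_eq}
\min(-\Delta u-r,|Du|-1)=0\quad\text{in }\Omega,
\end{equation}
where $\Omega\subset\R^n$ is open, $n\geq2$, and $r\geq0$ is a constant. We find the interior modulus of continuity of $|Du|$, and we construct solutions which show that it is optimal.

Equation \eqref{main_eq} was introduced by Chang-Lara and Pimentel \cite{CP} to describe an exit-time game. One player tries to delay the exit of a particle from $\Omega$, and decides at each instant whether it diffuses or is steered at unit speed by the opponent. The domain splits accordingly into a Brownian region $\{|Du|>1\}$ and an eikonal region $\{|Du|=1\}$. The modulus of continuity of $|Du|$ is the rate at which the condition $|Du|=1$ is attained on the free boundary between them. The companion problem with a prescribed interface is treated in \cite{CL}.

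If the minimum in \eqref{main_eq} is replaced by a maximum, the constraint is convex and solutions are $C^{1,1}$, by the work of Evans \cite{Evans}, Wiegner \cite{Wiegner}, and Ishii and Koike \cite{IK}. Solutions of \eqref{main_eq} may have corners instead. They satisfy an elliptic equation only where the gradient is large, a situation in which Imbert and Silvestre \cite{IS} proved H\"older estimates for $u$. It is shown in \cite{CP} that $u$ is locally Lipschitz, and the main theorem there is that $|Du|$ is continuous. The proof gives a H\"older estimate for $(|Du|-1-\lambda)_+$ for each $\lambda>0$. Its dependence on $\lambda$ comes from a compactness argument, so no explicit modulus for $|Du|$ results. We know of no later improvement.

There is a parallel theory for the very degenerate equations in divergence form which arise in traffic congestion. Continuity of the corresponding functions of the gradient is due to Santambrogio and Vespri \cite{SV} in the plane and to Colombo and Figalli \cite{CF} in all dimensions. The best modulus for those equations is listed as an open question in \cite{Strunk}. Our arguments rely on the super-harmonicity of $u$ and do not cover them.

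For $0<\rho\leq1/2$ and a fixed $\kappa\in(0,\sqrt2)$, set
\[
\omega_n(\rho)=
\begin{cases}
\rho^{1/2}&\text{if }n=2,\\
\exp\big(-\kappa\sqrt{\log(1/\rho)}\big)&\text{if }n=3,\\
\big(\log(1/\rho)\big)^{-2/(n-3)}&\text{if }n\geq4.
\end{cases}
\]
As usual, we identify $|Du|$ with its continuous representative.

\begin{theorem}[Modulus of continuity of $|Du|$]\label{thm:main}
Let $u\in C(\Omega)$ be a bounded viscosity solution of \eqref{main_eq} and let $\Omega'\Subset\Omega$. Then
\[
\big||Du|(x)-|Du|(y)\big|\leq C\omega_n(|x-y|)\qquad\text{for }x,y\in\Omega',\quad 0<|x-y|\leq1/2,
\]
where $C$ depends only on $n$, $\dist(\Omega',\p\Omega)$, $\|u\|_{L^\infty(\Omega)}$ and, if $n=3$, on $\kappa$.
\end{theorem}

For the converse, let $\omega_n^*=\omega_n$ if $n\neq3$, and let
\[
\omega_3^*(\rho)=\sqrt{\log(1/\rho)}\,\exp\big(-\sqrt{2\log(1/\rho)}\big).
\]

\begin{theorem}[Optimality]\label{thm:sharp}
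For every $n\geq2$ and $r\geq0$ there are $R,c>0$ and a viscosity solution $u\in C^1(B_R)$ of \eqref{main_eq} such that $Du(0)=-e_1$ and
\[
|Du|(-\rho e_1)=-\p_1u(-\rho e_1)\geq1+c\,\omega_n^*(\rho)\qquad\text{for }0<\rho<R.
\]
\end{theorem}

Thus the modulus in Theorem \ref{thm:main} is attained when $n\neq3$. When $n=3$ the theorem is false for $\kappa=\sqrt2$; we do not determine the lower order factors in this dimension. For $n\geq3$ no H\"older estimate is possible.

The authors of \cite{CP} ask about the semi-concavity of the solution. In Theorem \ref{thm:sharp} the quotient $(\p_1u(0)-\p_1u(-\rho e_1))/\rho$ tends to $+\infty$, so $u-C|x|^2$ is not concave near the origin for any $C$. Hence semi-concavity does not follow from the equation. Our examples are local, and we do not impose on them the zero boundary data of the game.

Here is an informal account of the rates. As in \cite{CP}, which follows Wang \cite{Wang} in this respect, we use that $|Du|-1$ is sub-harmonic, and we argue that either its supremum $M$ decreases or $u$ becomes flatter. The new point is that the bound $|Du|\leq1+M$ spreads any failure of flatness along a tube of radius $\sqrt M$. At most scales, this forces the eikonal region to have at least the capacity of such a tube. As in Wiener's criterion, $M$ then decays, as a function of $\tau=\log(1/\rho)$, according to
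\[
M'=-M/\log(1/M)\quad(n=3),\qquad M'=-cM^{1+(n-3)/2}\quad(n\geq4).
\]
In the examples for $n\geq3$ the eikonal region is a cusp, and the solution outside of it is the potential of a weighted half-line, as in the classical construction of the Lebesgue spine. See \cite{AG} for this background. In the plane we use a different argument, based on the winding number of $Du$.

Section \ref{sec:pre} collects what we need from \cite{CP} and three auxiliary estimates. Theorem \ref{thm:main} is proved in Section \ref{sec:reg} and Theorem \ref{thm:sharp} in Section \ref{sec:sharp}.

\section{Preliminaries}\label{sec:pre}

Viscosity solutions are understood as in \cite{CIL,CP}. We first give two planar examples, which are not used in the proofs. We then reduce the problem to an estimate for $C^2$ functions.

\subsection{Examples}

Let $n=2$, $r=0$ and $z=x_1+ix_2$.

\medskip
\noindent\textbf{Example 1 (The exponent $1/2$).} In $B_1$, the function $u=2\re((\sqrt z-1)e^{\sqrt z})$ is harmonic off the negative axis, and $|Du|=e^{\re\sqrt z}$. Along the negative axis it has a concave corner between two gradients of length one. It is therefore a solution, and $|Du|$ is no better than $C^{1/2}$.

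\medskip
\noindent\textbf{Example 2 (A compact eikonal region).} In the same way, $\p_1u-i\p_2u=z+\sqrt{z^2-1}$ defines an entire solution whose eikonal region is the segment $[-1,1]$. So a circle centered at an eikonal point may miss the eikonal region. The proof in Section \ref{subsec:plane} has to allow for this.

\subsection{Approximation and scaling}

The following facts are established in the part of \cite[Section 3]{CP} devoted to Lipschitz regularity. We use nothing else from that paper.

\begin{proposition}[\cite{CP}]\label{prop:approx}
Let $u\in C(\overline{B_1})$ be a viscosity solution of \eqref{main_eq} in $B_1$. Then $u$ is locally Lipschitz and $|Du|\geq1$ almost everywhere. There are solutions $u_\e\in C^2(B_1)$ of
\[
-\e\Delta u_\e=\max(\e r,1-|Du_\e|)
\]
which converge locally uniformly to $u$ as $\e\to0$. For small $\e$ they satisfy
\[
\|Du_\e\|_{L^\infty(B_{1/2})}\leq C(n)\big(1+\|u\|_{L^\infty(B_1)}\big).
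\]
\end{proposition}

\begin{definition}
A $C^2$ function $u$ is \emph{admissible} in an open set if, for some constant $r\geq0$, the function $\mu=-\Delta u-r$ is non-negative and vanishes where $|Du|>1$. For such $u$ we write
\[
w=(|Du|-1)_+,\qquad K=\{w=0\},\qquad \mu(E)=\int_E\mu .
\]
\end{definition}

The functions $u_\e$ are admissible, and admissibility is preserved by the scaling $u\mapsto\rho^{-1}u(\rho\,\cdot)$. Off $K$ the field $Du$ is harmonic, so $w$ is sub-harmonic there. Since $w\geq0$ vanishes on $K$, it is sub-harmonic everywhere.

\subsection{Auxiliary estimates}

The constants in this subsection depend only on $n$.

\begin{lemma}\label{lem:field}
Let $H$ be a harmonic vector field in $B_1$, $L\geq0$, and $\eta=\int_{B_1}\big||H|^2-L^2\big|$. Then
\[
|DH|^2+\big||H|^2-L^2\big|+\big|D|H|^2\big|\leq C\eta\quad\text{in }\overline{B_{1/2}}.
\]
\end{lemma}

\begin{proof}
Testing $\Delta(|H|^2-L^2)=2|DH|^2$ with a cutoff gives $\int_{B_{7/8}}|DH|^2\leq C\eta$. As $|DH|^2$ is sub-harmonic, it is at most $C\eta$ in $B_{3/4}$. The other two bounds are the interior estimates for Poisson's equation with a bounded right-hand side.
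\end{proof}

The next lemma replaces the small perturbation theorem of Savin \cite{Savin} used in \cite{CP}. We prove it by the method of Ishii and Lions \cite{IL}.

\begin{lemma}\label{lem:small}
Let $A>0$ and let $v\in C^2(\overline{B_1})$ be super-harmonic, with $0\leq v\leq A$. If $\Delta v=0$ wherever $|Dv|\leq(4n+2)A$, then $|Dv(0)|\leq4nA$.
\end{lemma}

\begin{proof}
We may take $A=1$. With $\psi(t)=t-t^2/4$, consider
\[
\Phi(x,y)=v(x)-v(y)-4n\psi(|x-y|)-|x+y|^2\quad\text{on }\{|x-y|\leq1,\ |x+y|\leq1\}.
\]
Suppose that $\Phi$ has a positive maximum. It is attained at an interior point with $x\neq y$. There $|Dv(x)|\leq4n+2$, so $\Delta v(x)=0$. Let $Q$ be the reflection across $(x-y)^\perp$. The Laplacian of $z\mapsto\Phi(x+z,y+Qz)$ at $z=0$ equals
\[
\Delta v(x)-\Delta v(y)+8n-8(n-1)>0,
\]
which is impossible at a maximum. Hence $\Phi\leq0$, and in particular $v(x)-v(-x)\leq8n|x|$ for $|x|\leq1/2$.
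\end{proof}

For $n\geq3$, let $\Gamma$ be the positive fundamental solution of $-\Delta$ that vanishes at infinity.

\begin{lemma}\label{lem:tube}
Let $T$ be a round cylinder of height $d$ and radius $\theta\leq d$. For all $y\in\R^n$,
\[
\fint_T\Gamma(x-y)\,dx\leq
\begin{cases}
\big(2\log(d/\theta)+C\big)/(4\pi d)&\text{if }n=3,\\
C\theta^{3-n}/d&\text{if }n\geq4.
\end{cases}
\]
\end{lemma}

\begin{proof}
The average is largest when $y$ is the center of $T$. For $s\leq d$, the integral $\int_{-d/2}^{d/2}(t^2+s^2)^{(2-n)/2}dt$ is at most $2\log(d/s)+C$ if $n=3$, and at most $Cs^{3-n}$ if $n\geq4$. Now average over the cross-section.
\end{proof}

\section{Interior Regularity}\label{sec:reg}

The main step is to bound the growth of $w$ away from a point of $K$. Given $M>0$, we write $L=1+M$ and assume that
\begin{equation}\label{hyp}
u\text{ is admissible in a neighborhood of }\overline{B_3},\qquad w(0)=0,\qquad w\leq M\text{ in }B_3.
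\end{equation}

\subsection{Growth in the plane}\label{subsec:plane}

We derive a differential inequality for a Dirichlet integral from Wirtinger's inequality on circles, a classical device (see \cite{PS,ACF}). On the circles that miss $K$ we use that the flux of $\log|Du|$ is almost an integer multiple of $2\pi$.

\begin{proposition}\label{prop:plane}
Let $n=2$ and suppose \eqref{hyp}. Then $\sup_{B_\rho}w\leq C\rho^{1/2}$ for $\rho\leq1/2$, where $C$ depends only on $M$.
\end{proposition}

\begin{proof}
The divergence theorem in $B_3$ gives $r\leq L$. It suffices to consider $\rho\leq1/(2L)$, so that $r\rho\leq1/2$. The function $W=\log(1+w)$ is Lipschitz. Set
\[
E(\rho)=\int_{B_\rho}|DW|^2,\qquad m(\rho)=\fint_{\p B_\rho}W.
\]
Then $m\leq\log L$, and $E(1)\leq C$ by Caccioppoli's inequality for $w$. Also $|m(\rho)-m(\rho/2)|\leq CE(\rho)^{1/2}$ by the Cauchy-Schwarz inequality. Since $W(0)=0$,
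\begin{equation}\label{mean}
m(\rho)\leq C\sum_{k\geq0}E(2^{-k}\rho)^{1/2}.
\end{equation}

Off $K$, the function $f=\p_1u-i\p_2u$ satisfies $2\p_{\bar z}f=-r$. Writing locally $\log f=W+i\Theta$, we get
\begin{equation}\label{CR}
DW+X=(\p_2\Theta,-\p_1\Theta),\qquad X=r\,Du/|Du|^2.
\end{equation}
So $DW+X$ is divergence free off $K$. Put $X=0$ on $K$, and note that $|X|\leq r$. Testing with $(W-t)_+$ and letting $t\to0^+$, we find for almost every $\rho$
\begin{equation}\label{energy}
\begin{aligned}
E(\rho)&=\int_{\p B_\rho}W(\p_\nu W+X\cdot\nu)-\int_{B_\rho}X\cdot DW\\
&\leq\int_{\p B_\rho}W\p_\nu W+C\rho\,(m+E^{1/2}).
\end{aligned}
\end{equation}

Let $\p_\tau$ denote the tangential derivative. If $\p B_\rho$ meets $K$, then $W$ has a zero on this circle, so $\int_{\p B_\rho}W^2\leq4\rho^2\int_{\p B_\rho}(\p_\tau W)^2$. Consequently $\int_{\p B_\rho}W\p_\nu W\leq\rho E'(\rho)$.

If $\p B_\rho$ misses $K$, let $F=\int_{\p B_\rho}\p_\nu W$. Wirtinger's inequality for $W-m$ gives
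\[
\int_{\p B_\rho}W\p_\nu W\leq\tfrac12\rho E'(\rho)+mF.
\]
By \eqref{CR}, $|F-2\pi k|\leq2\pi r\rho\leq\pi$, where $k\in\mathbb Z$ is the winding number of $f$ along the circle. If $k\leq0$, then $F\leq2\pi r\rho$. If $k\geq1$, then $F\geq\pi$, and so $F\leq F^2/\pi\leq2\rho E'(\rho)$.

In all cases \eqref{energy} yields
\begin{equation}\label{ode}
E\leq\max\big(1,\tfrac12+2m\big)\,\rho E'+C\rho\,(m+E^{1/2}).
\end{equation}
We use this twice. With $q=1/(2+2\log L)$ it gives $(\rho^{-q}E)'\geq-C\rho^{-q}$. Hence $E\leq C\rho^q$, and $m\leq C\rho^{q/2}$ by \eqref{mean}. In particular $m\leq1/4$ below a radius that depends only on $M$. In that range \eqref{ode} gives $(E/\rho)'\geq-C\rho^{q/2-1}$. Hence $E\leq C\rho$ and $m\leq C\rho^{1/2}$. Finally, $w$ is sub-harmonic and $w\leq LW$, so $\sup_{B_{\rho/2}}w\leq3Lm(\rho)$.
\end{proof}

\subsection{Growth in higher dimensions}\label{subsec:high}

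Let $n\geq3$ and suppose \eqref{hyp}. Constants depend only on $n$ unless we say otherwise. We measure the decrease of $w$ by
\[
\phi=1-w/M,\qquad\sigma=\min_{\overline{B_1}}\phi.
\]
The function $\phi$ is super-harmonic in $B_3$, takes values in $[0,1]$, and equals $1$ on $K$. We measure flatness by
\[
v_\rho=\Gamma*(\mu\chi_{B_\rho}),\qquad a(\rho)=\rho^{-1}\sup_{\R^n}v_\rho,\qquad v=v_1,\qquad A=a(1).
\]
The supremum of $v_\rho$ is attained in $\overline{B_\rho}$. By the divergence theorem, $\mu(B_s(x))\leq CLs^{n-1}$ for $x\in\overline{B_1}$ and $s\leq2$. Summing over dyadic annuli gives
\begin{equation}\label{Abound}
A\leq CL.
\end{equation}

Let $G$ be the Green function of $B_3$, and let $\nu\geq0$ be a bounded density supported in $K\cap\overline{B_1}$. The maximum principle in $B_3\setminus\operatorname{supp}\nu$ shows that
\begin{equation}\label{comparison}
\Gamma*\nu\leq1\text{ on }\operatorname{supp}\nu\qquad\Longrightarrow\qquad\int G(\cdot,y)\nu(y)\,dy\leq\phi\text{ in }B_3.
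\end{equation}
Since $G\geq c$ on $\overline{B_1}\times\overline{B_1}$, the choice $\nu=\mu\chi_{B_1}/A$ gives
\begin{equation}\label{mass}
\mu(B_1)\leq C\sigma A,
\end{equation}
which also holds trivially if $A=0$.

The next lemma is the key to the proof. If $w$ barely decreases, then $v$ cannot be small, and its large values propagate in a fixed direction.

\begin{lemma}[Propagation along tubes]\label{lem:prop}
There is $\delta\in(0,1/2)$ such that, if $\sigma\leq\delta$, then $A\geq\delta M$ and the following holds for some $e\in\p B_1$. Whenever $x$ and $y=x+te+z$ lie in $\overline{B_{3/8}}$, with $t>0$ and $z\perp e$,
\begin{equation}\label{propagation}
v(y)\geq v(x)-C\sigma A-L|z|^2/t^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $h=u-v$, so that $-\Delta h=r$ and $Dh$ is harmonic in $B_1$. Let $\eta=\sigma(A+M)$, and note that $\eta\leq CL$ by \eqref{Abound}. By \eqref{mass} and the mean value inequality for $\phi$,
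\[
\int_{B_1}|Dv|\leq C\sigma A,\qquad\int_{B_1}\phi\leq C\sigma.
\]
The sub-harmonic function $(|Dh|-L)_+$ is bounded by $|Dv|$. Hence $|Dh|\leq L+C_1\eta$ in $B_{7/8}$.

By Chebyshev's inequality there is $x_0\in B_{1/16}$ with $|Dv(x_0)|\leq C\sigma A$ and $\phi(x_0)\leq C\sigma$. If $\delta$ is small, then $\phi(x_0)<1$, so $|Du(x_0)|=L-M\phi(x_0)$ and $|Dh(x_0)|\geq L-C\eta$. We apply the mean value inequality in $B_{13/16}(x_0)\supset B_{3/4}$ to the non-negative super-harmonic function $L+C_1\eta-|Dh|$. This gives $\int_{B_{3/4}}\big||Dh|-L\big|\leq C\eta$. By Lemma \ref{lem:field},
\begin{equation}\label{hbound}
|D^2h|^2+\big||Dh|^2-L^2\big|\leq CL\eta\quad\text{in }\overline{B_{3/8}}.
\end{equation}

Suppose that $A<\delta M$. Then $\eta\leq2\delta M$, and for small $\delta$ we get $|Dh|\geq1+M/2$ in $\overline{B_{3/8}}$. At the points of this ball where $|Dv|<M/2$ we therefore have $|Du|>1$ and $\Delta v=0$. Since $0\leq v\leq\delta M$, the rescaled Lemma \ref{lem:small} gives $|Dv(0)|\leq C\delta M<M/2$, again for small $\delta$. Thus $|Du(0)|>1$, contrary to \eqref{hyp}. This fixes $\delta$ and shows that $A\geq\delta M$. In particular $\eta\leq C\sigma A$.

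Choose $e\in\p B_1$ with $Dh(0)=-|Dh(0)|e$. By \eqref{hbound}, $|Dh+Le|^2\leq CL\eta$ in $\overline{B_{3/8}}$. In this ball, for every unit vector $\xi$,
\[
-2L\,Dh\cdot\xi=|Dh|^2+L^2-|Dh+L\xi|^2\geq2L^2-CL\eta-2L^2|\xi-e|^2.
\]
As $Du\cdot\xi\geq-L$, we conclude that $Dv\cdot\xi\geq-C\sigma A-L|\xi-e|^2$. Integrate this from $x$ to $y$. The segment has length less than $1$, and its direction satisfies $|\xi-e|\leq|z|/t$.
\end{proof}

Given $\lambda\in(0,1/8]$, $N\geq1$ and $\gamma\in(0,\delta]$, we consider the alternative
\begin{equation}\label{alt}
\sup_{B_{3\lambda}}w\leq(1-\gamma)M\qquad\text{or}\qquad\Big(a(1)\geq\delta M\ \text{ and }\ a(\lambda)\leq\lambda^Na(1)\Big).
\end{equation}
If both options fail, then $\sigma<\gamma$ and Lemma \ref{lem:prop} applies. Since $v\geq v_\lambda$, in that case
\begin{equation}\label{fail}
\sigma<\gamma,\qquad A\geq\delta M,\qquad\max_{\overline{B_\lambda}}v\geq\lambda^{N+1}A.
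\end{equation}

\begin{lemma}[The alternative for $n\geq4$]\label{lem:alt4}
Let $n\geq4$. There is $c_0\in(0,\delta]$ such that \eqref{alt} holds with $\lambda=1/8$, $N=1$ and $\gamma=c_0\min(M,1)^{(n-3)/2}$.
\end{lemma}

\begin{proof}
Otherwise \eqref{fail} holds, and $v(x)\geq A/64$ for some $x\in\overline{B_{1/8}}$. Let $\theta=c_1\min(M,1)^{1/2}$ with $c_1\leq1/16$, and let
\[
T=\{x+te+z:\ 1/16\leq t\leq1/8,\ z\perp e,\ |z|\leq\theta\}\subset B_{3/8}.
\]
We have $L\theta^2\leq2c_1^2M\leq2c_1^2A/\delta$. So \eqref{propagation} gives $v\geq A/128$ on $T$, if $c_0$ and $c_1$ are small. Averaging over $T$ and using Lemma \ref{lem:tube} and \eqref{mass},
\[
A/128\leq C\theta^{3-n}\mu(B_1)\leq C\theta^{3-n}\sigma A\leq Cc_1^{3-n}c_0A.
\]
With $c_1$ fixed, this is false for small $c_0$.
\end{proof}

In dimension three the value of the constant in $\gamma$ determines $\kappa$. To avoid any loss we run the same argument in thin shells.

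\begin{lemma}[The alternative for $n=3$]\label{lem:alt3}
Let $n=3$, $\lambda\in(0,e^{-5})$, $N\geq1$ and $\Lambda=\log(1/\lambda)-4$. There is $M_*=M_*(\lambda,N)\in(0,1)$ such that, for $M\leq M_*$, \eqref{alt} holds with $\gamma=\Lambda/\log(1/M)\leq\delta$.
\end{lemma}

\begin{proof}
Let $\ell=\log(1/M)$, and suppose that both options fail, so that \eqref{fail} holds. Divide $[\lambda,1/4]$ into $J$ intervals of length $d$, where $J=J(\lambda,N)$ is chosen below. We write $o(1)$ for quantities that tend to zero with $M$, uniformly in $u$, when $\lambda$, $N$ and $J$ are fixed. For instance, $\sigma=o(1)$.

Let $\rho_j=\lambda+jd$, and let $A_j$ be the maximum of $v$ over $\overline{B_{\rho_j}}$, attained at $x_j$. Then $\lambda^{N+1}A\leq A_0\leq\dots\leq A_J\leq A$, and therefore
\begin{equation}\label{ratios}
\sum_{j=0}^{J-1}\Big(1-\frac{A_j}{A_{j+1}}\Big)\leq\log\frac{A_J}{A_0}\leq(N+1)\log\frac1\lambda.
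\end{equation}

For $0\leq j<J$ consider the shell $Q_j=\{\rho_j+d^2\leq|x|\leq\rho_{j+1}-d^2\}$. The ray $\{x_j+te:t>0\}$ contains a segment of length $d(1-4d)$ on which $\rho_j+2d^2\leq|x|\leq\rho_{j+1}-2d^2$, and hence $t\geq2d^2$. Let $T_j$ be the cylinder of radius $\theta=(M/\ell)^{1/2}$ around this segment. Since $\theta^2=o(1)A$, \eqref{propagation} gives $v\geq A_j-o(1)A$ on $T_j$.

For small $M$, the distance from $T_j$ to the complement of $Q_j$ is at least $d^2/2$. By \eqref{mass}, the part of $\mu$ outside $Q_j$ thus contributes $o(1)A$ to $v$ on $T_j$. We average over $T_j$ and use Lemma \ref{lem:tube}, noting that $2\log(1/\theta)=(1+o(1))\ell$. The result is
\begin{equation}\label{shell}
\mu(Q_j)\geq(1-o(1))\,\frac{4\pi d(1-4d)}{\ell}\,A_j.
\end{equation}

Now let $\nu=\sum_j\mu\chi_{Q_j}/A_{j+1}$. Its total mass is $o(1)$ by \eqref{mass}. On $Q_j$ the potential of the $j$-th term is at most $v/A_{j+1}\leq1$. The potential of the other terms is $o(1)$ there, because the shells are at least $2d^2$ apart. So \eqref{comparison} applies to $(1-o(1))\nu$. For $x\in B_{3\lambda}$ and $y\in Q_j$,
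\[
4\pi G(x,y)\geq\frac1{|x-y|}-1\geq f(\rho_{j+1}),\qquad\text{where }f(\rho)=\frac1{\rho+3\lambda}-1,
\]
and $0<f\leq1/\lambda$ on $[\lambda,1/4]$. By \eqref{shell} and \eqref{ratios}, we have in $B_{3\lambda}$
\[
\ell\phi\geq(1-o(1))(1-4d)\bigg[\sum_{j=0}^{J-1}d\,f(\rho_{j+1})-\frac d\lambda(N+1)\log\frac1\lambda\bigg].
\]
As $J\to\infty$, the bracket tends to
\[
\int_\lambda^{1/4}f\geq\log\frac1{16\lambda}-\frac14>\Lambda+\frac12.
\]
Choosing first $J$ large and then $M_*$ small, we obtain $\phi\geq\Lambda/\ell$ in $B_{3\lambda}$. This is the first option in \eqref{alt}, a contradiction.
\end{proof}

The second option in \eqref{alt} cannot occur too often, because it makes $a$ decay fast while keeping it above $\delta M$.

\begin{corollary}\label{cor:iter}
Fix $\lambda$, $N$, $m_0>0$ and $\gamma:(0,m_0]\to(0,\delta]$. Assume that \eqref{hyp} implies \eqref{alt} with $\gamma=\gamma(M)$ for every $M\leq m_0$, and let $m_{j+1}=(1-\gamma(m_j))m_j$. If $u$ satisfies \eqref{hyp} with $M=m_0$, then there are integers $j_k\geq0$ such that, for all $k\geq0$,
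\[
\sup_{B_{3\lambda^k}}w\leq m_{j_k},\qquad j_k\geq\frac N{N+2}\,k-C(n,\lambda,N,m_0).
\]
\end{corollary}

\begin{proof}
Let $j_0=0$ and $a_k=a(\lambda^k)$. Given $j_k$, apply \eqref{alt} to $\lambda^{-k}u(\lambda^k\cdot)$ with $M=m_{j_k}$. If the first option holds, set $j_{k+1}=j_k+1$, and note that $a_{k+1}\leq\lambda^{-1}a_k$ because $v_\rho$ increases with $\rho$. Otherwise set $j_{k+1}=j_k$; then $a_k\geq\delta m_{j_k}$ and $a_{k+1}\leq\lambda^Na_k$. The bound on $w$ holds by induction.

Since $1-\gamma\geq\lambda$, at a step $k$ of the second kind we have
\[
\delta\lambda^{j_k}m_0\leq\delta m_{j_k}\leq a_k\leq\lambda^{N(k-j_k)-j_k}a_0.
\]
By \eqref{Abound} this gives $Nk-(N+2)j_k\leq C$. The quantity $Nk-(N+2)j_k$ increases by $N$ at such a step, and decreases at a step of the first kind. It is therefore bounded above for all $k$.
\end{proof}

\begin{proposition}\label{prop:high}
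Let $n\geq3$ and suppose \eqref{hyp}. Then $\sup_{B_\rho}w\leq C\omega_n(\rho)$ for $\rho\leq1/2$, where $C$ depends only on $n$, $M$ and, if $n=3$, on $\kappa$.
\end{proposition}

\begin{proof}
For $n\geq4$ we use Corollary \ref{cor:iter} with $m_0=M$ and the parameters of Lemma \ref{lem:alt4}. Let $q=(n-3)/2$. After a number of steps that depends only on $n$ and $M$ we have $m_j\leq1$. From then on
\[
m_{j+1}^{-q}=m_j^{-q}(1-c_0m_j^q)^{-q}\geq m_j^{-q}+qc_0.
\]
Hence $m_j\leq C(1+j)^{-1/q}$, and the claim follows since $j_k\geq k/3-C$.

For $n=3$, choose $\lambda$ small and $N$ large so that
\[
\frac{2N}{N+2}\cdot\frac{\Lambda}{\log(1/\lambda)}\geq\kappa^2,
\]
and take $M_*$ from Lemma \ref{lem:alt3}. After adding a dummy variable, $u$ satisfies \eqref{hyp} in $\R^4$. By the case $n=4$, we have $w\leq M_*$ in a ball whose radius depends only on $M$ and $\kappa$. After rescaling we may thus apply Corollary \ref{cor:iter} with $m_0=M_*$. The numbers $\ell_j=\log(1/m_j)$ satisfy $\ell_{j+1}\geq\ell_j+\Lambda/\ell_j$, so $\ell_j^2\geq2\Lambda j$. Therefore $\ell_{j_k}^2\geq\kappa^2\log(\lambda^{-k})-C$, which gives the claim.
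\end{proof}

\subsection{Modulus of continuity of $|Du|$}

We will use that $\omega_n$ is increasing and that
\begin{equation}\label{quasi}
\omega_n(d)/d\leq C\omega_n(\rho)/\rho\qquad\text{for }0<\rho\leq d\leq1/2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
First let $u$ be admissible in $B_4$, with $w\leq M$. Let $x,y\in B_{1/2}$ with $0<\rho=|x-y|\leq1/8$, and let $d=\min(\dist(x,K),1/4)$. Then
\[
\sup_{B_s(x)}w\leq C\omega_n(s)\qquad\text{for every positive }s\in[d,1/4].
\]
This is trivial if $d=1/4$. Otherwise it follows from Proposition \ref{prop:plane} or \ref{prop:high}, centered at a point of $K$ nearest to $x$.

If $\rho\geq d/2$, the choice $s=2\rho$ bounds both $w(x)$ and $w(y)$ by $C\omega_n(\rho)$. If $\rho<d/2$, we use that $Du$ is harmonic in $B_d(x)$, with $0<|Du|^2-1\leq C\omega_n(d)$. Lemma \ref{lem:field} with $L=1$ then gives $|Dw|\leq C\omega_n(d)/d$ in $B_{d/2}(x)$. By \eqref{quasi}, in both cases
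\begin{equation}\label{apriori}
|w(x)-w(y)|\leq C(n,\kappa,M)\,\omega_n(|x-y|).
\end{equation}

Now let $u$ be a viscosity solution. By localization and scaling, it is enough to prove the estimate in $B_{1/2}$ for a solution in $C(\overline{B_8})$. The approximations $u_\e$ of Proposition \ref{prop:approx} are admissible and uniformly Lipschitz in $B_4$. So the functions $w_\e=(|Du_\e|-1)_+$ satisfy \eqref{apriori}. A subsequence converges uniformly in $B_{1/2}$ to a function $\bar w$ that also satisfies it.

To identify $\bar w$, note that $-\Delta u_\e\geq0$ is bounded in $L^1_{\rm loc}(B_4)$. Hence, for $\zeta\in C_c^\infty(B_4)$,
\[
\int\zeta\,Du_\e\cdot D(u_\e-u)=-\int(u_\e-u)(\zeta\Delta u_\e+D\zeta\cdot Du_\e)\to0.
\]
Together with the weak convergence of the gradients, this gives $Du_\e\to Du$ in $L^2_{\rm loc}(B_4)$. Thus $\bar w=(|Du|-1)_+=|Du|-1$ almost everywhere in $B_{1/2}$.
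\end{proof}

\section{Optimality}\label{sec:sharp}

In this section $x=(t,x')\in\R\times\R^{n-1}$, $s=|x'|$, and $\Sigma=\{t\geq0,\ s=0\}$. We start from a solution $h=h(t,s)$ of $-\Delta h=r$ in $\R^n\setminus\Sigma$, and we write
\[
p=-h_t-1,\qquad g=-h_s,\qquad F=|Dh|^2-1=2p+p^2+g^2.
\]
The constraint $F\geq0$ will hold outside a cusp around $\Sigma$. Inside the cusp we replace $h$ by a solution of the eikonal equation.

\subsection{Filling a cusp}

\begin{lemma}\label{lem:glue}
Let $S(t)$ be smooth and positive for small $t>0$, with $S(0^+)=0$, and let $\mathcal C=\{t>0,\ s<S(t)\}\cup\{0\}$. Suppose that the following hold near the origin.
\begin{enumerate}
\item[(a)] $F\geq0$ outside $\mathcal C$, $F(t,S(t))=0$, and $Dh(x)\to-e_1$ as $x\to0$ outside $\mathcal C$.
\item[(b)] The angle $\alpha(t)=\arcsin g(t,S(t))$ satisfies $\tan\alpha<S'\leq1$, and $\alpha'(t)\to+\infty$ as $t\to0^+$.
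\end{enumerate}
Then, in some ball $B_R$, there is a $C^1$ viscosity solution $u$ of \eqref{main_eq} with $u=h$ outside $\mathcal C$ and $Du(0)=-e_1$.
\end{lemma}

\begin{proof}
For small $t$, both $\alpha$ and $S$ are positive and increasing, and $\alpha(0^+)=0$. On the curve $s=S(t)$ we have $-Dh=(\cos\alpha,\sin\alpha)$ in the $(t,s)$-plane. From each point of this curve we draw the ray with that direction.

For fixed $t>0$, the ray issued from $(y,S(y))$ has height $S(y)+(t-y)\tan\alpha(y)$. The derivative of this height with respect to $y\in(0,t]$ is
\[
Z=S'(y)-\tan\alpha(y)+(t-y)\frac{\alpha'(y)}{\cos^2\alpha(y)}>0,
\]
and its range is $(0,S(t)]$. So each $(t,s)$ with $0<s\leq S(t)$ lies on exactly one ray, and the parameter $y=y(t,s)$ of this ray is smooth. At such points define
\[
u(t,s)=h(y,S(y))-l,\qquad l=(t-y)/\cos\alpha(y),
\]
and let $u=h$ outside $\mathcal C$.

With $\xi=(\cos\alpha(y),\sin\alpha(y))$ we have $(t,s)=(y,S(y))+l\xi$, and therefore
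\[
du=-\xi\cdot(1,S'(y))\,dy-dl=-\xi\cdot(dt,ds).
\]
Thus $Du=-\xi$. In particular $|Du|=1$ in $\mathcal C\setminus\Sigma$, and $u$ is $C^1$ across $\{s=S(t)\}$. Since $y_s=1/Z$ and $y_t=-\tan\alpha(y)/Z$, in $\mathcal C\setminus\Sigma$ we have
\[
-\Delta u=\frac{\alpha'(y)}{Z\cos\alpha(y)}+(n-2)\frac{\sin\alpha(y)}s\geq\Big(\frac1{\alpha'(y)}+2t\Big)^{-1}\geq r,
\]
provided that $t$ is small.

Any point $x\notin\mathcal C$ near the origin is joined to $-|x|e_1$ by a circular arc outside $\mathcal C$. As $Dh$ is bounded there, $h$ has a limit $h_0$ as $x\to0$ outside $\mathcal C$. When $s\to0$ within $\mathcal C$ we have $y\to0$, because $S(y)\leq s$. Hence $u$ and $Du$ extend continuously to $\Sigma$, by $h_0-t$ and $-e_1$ respectively. It follows that $u\in C^1(B_R)$ for a small $R$, with $|Du|\geq1$.

At each point of $B_R$, either $|Du|=1$, or $u$ is smooth nearby with $-\Delta u=r$. So $u$ is a sub-solution. It remains to check that $-\Delta u\geq r$ in the viscosity sense on $\{s=S(t)\}$ and on $\Sigma$. For $C^1$ functions, this inequality extends across any smooth hypersurface $\{\psi=0\}$ with $D\psi\neq0$. Indeed, let $\varphi$ touch $u$ strictly from below at a point of the hypersurface. For small $\eta>0$, the function $u-\varphi-\eta|\psi|$ has a local minimum nearby, which cannot lie on $\{\psi=0\}$ because $u$ is $C^1$. We use the inequality there and let $\eta\to0$. Apply this first to $\{t>0,\ s=S(t)\}$, and then to a hyperplane containing $\Sigma$.
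\end{proof}

\subsection{The plane}

\begin{proof}[Proof of Theorem \ref{thm:sharp} for $n=2$]
With $z=-t+ix_2$ and principal branches, let
\[
h=\re\Big(z+\frac23z^{3/2}+\frac12z^2\Big)-\frac r2s^2.
\]
In terms of $t$ and $\xi=\re\sqrt z>0$,
\[
s=2\xi\sqrt{t+\xi^2},\qquad p=\xi-t,\qquad g=\big(1+2(1+r)\xi\big)\sqrt{t+\xi^2}.
\]
So $F$ is a polynomial in $(t,\xi)$ of the form $2\xi-t+O(t^2+\xi^2)$. Near the origin it has the sign of $\xi-\xi_1(t)$, where $\xi_1(t)=t/2+O(t^2)$ is analytic. For $t\leq0$ this sign is positive. For $t>0$, $s$ increases with $\xi$, and $\xi=\xi_1(t)$ corresponds to
\[
S(t)=t^{3/2}(1+O(t)),\qquad\sin\alpha(t)=t^{1/2}(1+O(t)),
\]
with analytic factors in the parentheses. Thus $S'\sim\frac32t^{1/2}$, $\tan\alpha\sim t^{1/2}$ and $\alpha'\sim\frac12t^{-1/2}$, and Lemma \ref{lem:glue} applies. At $-\rho e_1$ we have $g=0$ and $p=\rho^{1/2}+\rho$.
\end{proof}

\subsection{Higher dimensions}

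Let $n\geq3$, and let $\e>0$ be a small constant, to be fixed in terms of $n$. We write $\tau=\log(1/t)$, a dot stands for $t\,\p_t$, and $f\sim\tilde f$ means $f/\tilde f\to1$. Let $\varpi=\e\omega_n^*$. Choose a smooth $b\geq0$ on $(0,\infty)$ which equals $\dot\varpi$ for small $t$ and vanishes for $t\geq1$. For small $t$ we then have $\varpi(t)=\int_0^tb(\zeta)\,d\zeta/\zeta$. With $\beta=\dot b/b$, a direct computation gives, as $t\to0$,
\begin{equation}\label{data}
\begin{aligned}
n\geq4:&\quad\frac\varpi b=\frac{(n-3)\tau}2,&&\beta=\frac{n-1}{(n-3)\tau},&&b-\beta\varpi=-\frac{n-3}{n-1}\,\beta\varpi;\\
n=3:&\quad\frac\varpi b=\frac{2\tau}{\sqrt{2\tau}-1},&&\beta\sim\frac1{\sqrt{2\tau}},&&b-\beta\varpi\sim-\beta b.
\end{aligned}
\end{equation}
The last column follows from $b-\beta\varpi=b\,t\p_t(\varpi/b)$.

Let $B(\zeta)=\int_0^1y^{n-3}b(\zeta y)\,dy$. This function is bounded, tends to $0$ as $\zeta\to0$, and is $O(\zeta^{2-n})$ at infinity. Define
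\[
h=-\Big(1+\int_0^\infty b\,\frac{d\zeta}\zeta\Big)t+\int_0^\infty\Big(\frac{\zeta^{n-2}}{|x-\zeta e_1|^{n-2}}-1\Big)B(\zeta)\,d\zeta-\frac{rs^2}{2(n-1)}.
\]
Then $-\Delta h=r$ off $\Sigma$. We differentiate, and integrate by parts in $h_t$ using $(\zeta^{n-2}B)'=\zeta^{n-3}b$. This gives
\begin{equation}\label{pg}
\begin{aligned}
p&=\int_0^\infty\Big(1-\frac{\zeta^{n-2}}{|x-\zeta e_1|^{n-2}}\Big)b(\zeta)\,\frac{d\zeta}\zeta,\\
g&=\frac{rs}{n-1}+(n-2)s\int_0^\infty\frac{\zeta^{n-2}B(\zeta)}{|x-\zeta e_1|^n}\,d\zeta.
\end{aligned}
\end{equation}
In particular $p$ is strictly increasing in $s$, $p>0$ for $t\leq0$, and $g>0$ for $s>0$.

For $t>0$ we use the variables $t$ and $\theta=s/t$. From now on the dot is taken with $\theta$ fixed, and $T=\theta\p_\theta$. Introduce the kernels
\[
k_\theta(y)=\frac{y^{n-3}}{((y-1)^2+\theta^2)^{(n-2)/2}}-\frac{\chi_{\{y>1\}}}y,\qquad
j_\theta(y)=-Tk_\theta(y)=\frac{(n-2)\theta^2y^{n-3}}{((y-1)^2+\theta^2)^{n/2}}.
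\]
For small $t$, the substitution $\zeta=ty$ turns \eqref{pg} into
\begin{equation}\label{pg2}
p=\varpi(t)-\int_0^\infty k_\theta(y)b(ty)\,dy,\qquad g=\frac{rt\theta}{n-1}+\frac1\theta\int_0^\infty yj_\theta(y)B(ty)\,dy.
\end{equation}
Finally, set
\[
c_n=(n-2)\int_\R(1+z^2)^{-n/2}dz,\qquad P=c_nb(t)\theta^{3-n},\qquad I(\theta)=\int_0^\infty k_\theta(y)\,dy.
\]
Note that $c_3=2$.

\begin{lemma}\label{lem:asym}
As $t\to0$, uniformly in $\theta\in(0,1]$,
\begin{equation}\label{as1}
p=\varpi-bI(\theta)+o(P),\qquad\dot p=\beta p+b-\beta\varpi+o(\beta P),\qquad g=O(P/\theta).
\end{equation}
As $(t,\theta)\to(0,0)$,
\begin{equation}\label{as2}
Tp\sim P,\qquad g\sim\frac P{(n-2)\theta},\qquad Tg\sim-(n-2)g,\qquad\dot g\sim\beta g.
\end{equation}
As $\theta\to0$, $I(\theta)\sim c_n\theta^{3-n}/(n-3)$ if $n\geq4$, and $I(\theta)=2\log(1/\theta)+O(1)$ if $n=3$.
\end{lemma}

\begin{proof}
Let $f$ be $b$ or $\dot b$. Then $f$ is bounded, positive near $0$, and $\dot f/f\to0$ as $t\to0$. It follows that $f(ty)/f(t)\to1$ in $C^1_{\rm loc}(0,\infty)$ as a function of $y$, and that for small $t$
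\begin{equation}\label{slow}
f(t)\geq t^{1/2},\qquad|f(ty)|/f(t)\leq C(y^{1/2}+y^{-1/2})\quad\text{for all }y>0.
\end{equation}
The ratios $(n-2)B(ty)/b(t)$ and $(n-2)\dot B(ty)/\dot b(t)$ obey the same upper bound. By dominated convergence they tend to $1$ locally uniformly.

For $|y-1|\leq1/2$ we have $|y-1||k_\theta(y)|\leq C\theta^{3-n}$ and $|f(ty)/f(t)-1|\leq o(1)|y-1|$. For $|y-1|\geq1/2$ we have $|k_\theta(y)|\leq C(1+y)^{-2}$, and \eqref{slow} allows dominated convergence. Hence
\[
\int_0^\infty k_\theta(y)f(ty)\,dy=f(t)\big(I(\theta)+o(1)\theta^{3-n}\big).
\]
With $f=b$ this is the expansion of $p$. With $f=\dot b$ it gives $\dot p=b-\beta bI(\theta)+o(\beta P)$, and eliminating $I$ gives the expansion of $\dot p$.

For the other quantities we differentiate \eqref{pg2} under the integral sign. The term $rt\theta/(n-1)$ is negligible, by \eqref{slow}. With $y=1+\theta z$,
\[
\theta^{n-3}j_\theta(y)\,dy=(n-2)y^{n-3}(1+z^2)^{-n/2}dz,\qquad T\Big(\frac{j_\theta}\theta\Big)=\Big(1-\frac n{1+z^2}\Big)\frac{j_\theta}\theta.
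\]
Moreover $(1+y)j_\theta(y)\leq C\theta^2(1+y)^{-2}$ for $|y-1|\geq1/2$. This proves $g=O(P/\theta)$. It also shows that, as $\theta\to0$, the kernel $\theta^{n-3}j_\theta$ concentrates at $y=1$ with mass $c_n$, and that its tails do not contribute. Now \eqref{as2} follows, using for $Tg$ the identity
\[
n\int_\R(1+z^2)^{-n/2-1}dz=(n-1)\int_\R(1+z^2)^{-n/2}dz.
\]
Lastly, $-TI=\int j_\theta\sim c_n\theta^{3-n}$, which gives the behavior of $I$ for $n\geq4$. For $n=3$ one computes $I(\theta)=\log(2/\theta)+\operatorname{arsinh}(1/\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp} for $n\geq3$]
We verify the hypotheses of Lemma \ref{lem:glue}. In Steps 1 and 2, the constants $C$ and those implicit in $O(\e)$ depend only on $n$. All estimates are for $t$ below a threshold that may also depend on $\e$ and $r$.

\emph{Step 1: the cusp.} By \eqref{as1} and \eqref{data}, $p>0$ at $\theta=1$, while $p\to-\infty$ as $\theta\to0$. So $p$ has a unique zero $\theta_0(t)\in(0,1)$, which is smooth in $t$ because $Tp>0$. It satisfies
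\[
I(\theta_0)+o(1)\theta_0^{3-n}=\varpi/b\to\infty,
\]
and so $\theta_0\to0$. Let $P_0$ be the value of $P$ at $\theta_0$. If $n\geq4$, then $P_0\sim(n-3)\varpi$, and $\theta_0^{3-n}$ is comparable to $\tau$. If $n=3$, then $P_0=2b\sim\sqrt2\,\e\,e^{-\sqrt{2\tau}}$, and $2\log(1/\theta_0)=\sqrt{2\tau}+O(1)$. In both cases, by \eqref{data},
\begin{equation}\label{balance}
P_0\leq C\e\theta_0^2,\qquad b-\beta\varpi\sim-\frac{\beta P_0}{n-1}.
\end{equation}

In the band $\theta_0/2\leq\theta\leq\theta_0$, $P$ is comparable to $P_0$. There \eqref{as2} and \eqref{balance} give
\[
|p|\leq CP,\qquad g\leq C\e\theta,\qquad g^2\leq C\e P,
\]
and consequently
\[
TF=2(1+p)Tp+2g\,Tg=2P(1+O(\e)).
\]
At $\theta_0$ we have $0<F=g^2\leq C\e P_0$. For small $\e$, therefore, $F$ has exactly one zero $\theta_1(t)$ in the band, and $\theta_1=(1+O(\e))\theta_0$. This zero is smooth in $t$ by the implicit function theorem. We set $S(t)=t\theta_1(t)$. Then $F\geq0$ outside $\mathcal C$, since $F>0$ for $\theta_1<\theta\leq\theta_0$, and $p>0$ both for $\theta>\theta_0$ and for $t\leq0$.

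\emph{Step 2: condition (b).} On the curve $\theta=\theta_1$ we have $p(2+p)=-g^2$, so $p=O(\e)P$. By \eqref{as1}, \eqref{as2} and \eqref{balance}, on this curve
\[
\dot F=2(1+p)\dot p+2g\dot g=-2\beta P\Big(\frac1{n-1}+O(\e)\Big).
\]
Hence
\[
\frac{\dot\theta_1}{\theta_1}=-\frac{\dot F}{TF}=\beta\Big(\frac1{n-1}+O(\e)\Big).
\]
Since $\beta\to0$, we get $S'=\theta_1+\dot\theta_1\sim\theta_1$, whereas $\tan\alpha\leq C\e\theta_1$. Furthermore,
\[
t\,\frac d{dt}\sin\alpha=\dot g+\frac{\dot\theta_1}{\theta_1}\,Tg=\beta g\Big(1-\frac{n-2}{n-1}+O(\e)\Big),
\]
and $\beta g\geq\dot b\geq t^{1/2}$ by \eqref{as2} and \eqref{slow}. We now fix $\e$ small. Then $\tan\alpha<S'\leq1$ and $\alpha'\to+\infty$.

\emph{Step 3: the limit in (a).} Let $x\to0$ outside $\mathcal C$. Fatou's lemma in \eqref{pg} gives $\limsup p\leq0$. On the other hand, $p>0$ if $t\leq0$, and $p\geq-CP_0$ if $t>0$, by monotonicity in $s$. So $p\to0$.

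Where $t>0$ and $\theta_1\leq\theta\leq1$, \eqref{as1} and \eqref{balance} give $g\leq Cb\theta_1^{2-n}\leq C\theta_1\to0$. Where $s\geq t$, we have $|x-\zeta e_1|\geq c(|x|+\zeta)$, and \eqref{pg} gives
\[
g\leq r|x|+C\int_0^\infty\frac{B(|x|y)}{(1+y)^2}\,dy\to0.
\]
Thus $Dh\to-e_1$.

Lemma \ref{lem:glue} now provides a $C^1$ solution $u$ with $Du(0)=-e_1$, which equals $h$ near each point $-\rho e_1$ with $\rho>0$ small. At these points $g=0$, and by \eqref{pg}
\[
p\geq\int_0^\rho\Big(1-\Big(\frac\zeta{\zeta+\rho}\Big)^{n-2}\Big)b(\zeta)\,\frac{d\zeta}\zeta\geq\frac12\varpi(\rho)=\frac\e2\,\omega_n^*(\rho).\qedhere
\]
\end{proof}

\end{document}
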